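\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref,fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\asi}{asi}
\DeclareMathOperator{\dist}{dist}

\title{A measurable version of the greedy colouring bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite acyclic digraph of out-degree at most $d$ can be coloured greedily with $d+1$ colours. How many colours are needed if the digraph is infinite, so that the greedy algorithm has nowhere to start, and the colouring has to be measurable? For locally finite Borel digraphs, the known general results give $2d+1$ colours in the Baire measurable and hyperfinite settings.

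We prove that the answer is $d+2$ in both settings, and that $d+s+1$ colours suffice for a Borel colouring when the asymptotic separation index is at most $s$. We also show that every Schreier graph of degree $2d$ of a free continuous action of $\Z^n$ on a zero-dimensional Polish space has a continuous $(d+2)$-colouring. In particular, the largest Borel chromatic number of a Schreier graph of degree $2d$ of a free action of $\Z$ is exactly $d+2$. The proofs adapt the full colours introduced by Bousquet and Heinrich for graph recolouring.
\end{abstract}

\section{Introduction}

Descriptive combinatorics asks which constructions of finite graph theory can be carried out on infinite graphs in a definable way. Compactness usually transfers a finite theorem to the infinite case, but the object it produces need not be measurable, and requiring measurability has a cost. Questions of this kind come from ergodic theory, and they are closely related to distributed computing~\cite{Ber23}. We refer to~\cite{KM} for a survey. Here we determine the cost for one of the simplest finite constructions, the greedy colouring of a graph along a degeneracy ordering.

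\paragraph{Measurable colouring.}
Throughout, $D$ is a loopless Borel digraph on a standard Borel space $X$, and $G$ is its underlying graph. A \emph{colouring} of $D$ is a proper colouring of $G$. We write $\chi_B(G)$, $\chi_{BM}(G)$ and $\chi_\mu(G)$ for the least number of colours in a Borel, Baire measurable and $\mu$-measurable colouring. The digraph $D$ is \emph{acyclic} if it has no directed cycle. A graph is \emph{hyperfinite} if its connectedness relation is an increasing union of Borel equivalence relations with finite classes.

The study of digraphs of out-degree at most $d$ goes back to Kechris, Solecki and Todor\v{c}evi\'c~\cite{KST}, who asked whether $\chi_B(G)\le 2d+1$ whenever $\chi_B(G)$ is finite. Palamourdas~\cite{Pal} proved a quadratic bound, which was recently made subquadratic~\cite{Subq}. The bound $2d+1$ has been proved by Chen~\cite{Chen} for bounded degree graphs, and by Pelayo G\'omez~\cite{PG} for $\chi_\mu$. It cannot be lowered, because of regular tournaments.

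Tournaments are no longer an obstruction when $D$ is acyclic. Every finite subgraph of $G$ is then $d$-degenerate, so $\chi(G)\le d+1$. Nevertheless, Marks~\cite{Marks} showed that a Borel colouring may still need $2d+1$ colours. His examples are known not to behave in the same way for measure or category, and it is natural to ask where the truth lies between $d+1$ and $2d+1$ in these settings.

The general tool for this question is a theorem of Conley and Miller~\cite{CM}. If $G$ is locally finite then $\chi_{BM}(G)\le 2\chi(G)-1$, and the same bound holds for $\chi_\mu(G)$ if $G$ is hyperfinite. Conley, Jackson, Marks, Seward and Tucker-Drob~\cite{CJMST} extended it as follows. An \emph{$r$-component} of a set $U\subseteq X$ is a component of the graph on $U$ in which two vertices are adjacent when their distance in $G$ is at most $r$. The \emph{asymptotic separation index} $\asi(G)$ is the least $s$ such that, for every $r$, the set $X$ can be partitioned into $s+1$ Borel sets whose $r$-components are all finite. They proved that $\chi_B(G)\le (s+1)(\chi(G)-1)+1$ when $\asi(G)\le s$. For acyclic digraphs, these results give $2d+1$ and $(s+1)d+1$ colours respectively.

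The main examples come from groups. Let $\Gamma$ act freely on $X$, and let $S\subseteq\Gamma\setminus\{1\}$ be a symmetric set of size $2d$. The \emph{Schreier graph} joins $x$ to $s\cdot x$ for all $s\in S$. It has degree $2d$, so $2d+1$ colours suffice~\cite{KST}, and the measurable version of Brooks' theorem~\cite{CMT} usually saves one colour. For $\Z^n$ with its standard generators, the Borel and continuous chromatic numbers are known~\cite{GJ,GJKS}. Gao, Jiang and Wang~\cite{GJW} considered $\Z$ with an arbitrary generating set. They proved general bounds and found the exact value for $d=2$. To our knowledge, the largest possible value for general $d$ was not known even for $\Z$, and no upper bound of the form $(1+o(1))d$ was available.

\paragraph{Our result.}
We show that measurability costs a single colour.

\begin{theorem}\label{thm:main}
Let $D$ be an acyclic Borel digraph of out-degree at most $d$ whose underlying graph $G$ is locally finite. Then:
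\begin{itemize}
\item $\chi_B(G)\le d+s+1$ if $\asi(G)\le s$,
\item $\chi_{BM}(G)\le d+2$ for every compatible Polish topology on $X$,
\item $\chi_\mu(G)\le d+2$ for every Borel probability measure $\mu$, if $G$ is hyperfinite.
\end{itemize}
For every $d\ge1$, the value $d+2$ is best possible in the last two points, and in the first one with $s=1$.
\end{theorem}

\begin{figure}
\centering
\def\arraystretch{1.2}
\begin{tabular}{|l|c|c|}
\hline
Setting & Earlier general bound & This paper\\
\hline
Borel, bounded degree & $2d+1$ \cite{Chen}, tight \cite{Marks} & --\\
Borel, $\asi(G)\le s$ & $(s+1)d+1$ \cite{CJMST} & $d+s+1$ [Theorem~\ref{thm:main}]\\
Baire measurable & $2d+1$ \cite{CM} & $d+2$, tight [Theorem~\ref{thm:main}]\\
$\mu$-measurable, hyperfinite & $2d+1$ \cite{CM,PG} & $d+2$, tight [Theorem~\ref{thm:main}]\\
Continuous, actions of $\Z^n$ & $2d+1$ (greedy) & $d+2$ [Theorem~\ref{thm:cont}]\\
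\hline
\end{tabular}
\caption{Number of colours for locally finite acyclic digraphs of out-degree at most $d$.}
\label{fig:summary}
\end{figure}

The bounds are compared in Figure~\ref{fig:summary}. Schreier graphs of left-orderable groups have a natural acyclic orientation, so we obtain the following.

\begin{corollary}\label{cor:groups}
Let $G$ be a Schreier graph of degree $2d$ of a free Borel action of a countable left-orderable group $\Gamma$. Then $\chi_{BM}(G)\le d+2$. If $\Gamma$ is nilpotent, then $\chi_B(G)\le d+2$.
\end{corollary}

For $\Z^n$ the colouring can even be made continuous, with no dependence on $n$. This is proved in Section~\ref{sec:cont}.

\begin{theorem}\label{thm:cont}
Let $\Z^n$ act freely and continuously on a zero-dimensional Polish space. Every Schreier graph of degree $2d$ of this action has a continuous $(d+2)$-colouring.
\end{theorem}

Together with Lemma~\ref{lem:lower} below, this shows that the largest Borel chromatic number of a Schreier graph of degree $2d$ of a free action of $\Z$ is exactly $d+2$.

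Our method comes from the proof by Bousquet and Heinrich~\cite{BH} of the polynomial version of Cereceda's conjecture. They call a colour \emph{full} if every vertex that may use it either has it or has an out-neighbour that has it. Deleting a full colour class lowers the out-degrees together with the number of colours, so the spare colours survive the induction. Like them, we prove a more general statement on list colourings, which is given in Section~\ref{sec:main}.

Several other ingredients have earlier sources. A full colour class is a kernel, and colouring by successive kernels is the method of Bondy, Boppana and Siegel (see~\cite{Galvin}). Palamourdas~\cite{Pal} also removes Borel sets to lower the out-degree. The idea of giving different colours different separators appears in the work of Bowen and Weilacher~\cite{BW}, who edge-colour bipartite graphs of maximum degree $\Delta$ with $\Delta+\asi(G)$ colours. For $d=1$, our argument is essentially the $3$-colouring of~\cite{KST}.

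\paragraph{Further work and open problems.}
Our results concern acyclic digraphs, and they do not answer the question of~\cite{KST} in general. They also use the orientation as part of the input. A Borel graph whose finite subgraphs are $d$-degenerate need not have a measurable acyclic orientation of out-degree at most $d$, and our proof does not apply to it.

\begin{question}
Let $G$ be a locally finite Borel graph whose finite subgraphs are $d$-degenerate. Is it true that $\chi_{BM}(G)\le d+2$?
\end{question}

The example of Marks shows that some hypothesis is needed in the first point of Theorem~\ref{thm:main}. We do not know if one is needed in the third.

\begin{question}
Does every acyclic Borel digraph of out-degree at most $d$ satisfy $\chi_\mu(G)\le d+2$?
\end{question}

\section{Colouring with one spare colour}\label{sec:main}

We denote by $d^+(v)$ the out-degree of a vertex $v$. All out-degrees are finite. By the Lusin--Novikov theorem, the set of vertices with an out-neighbour in a given Borel set is then Borel.

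We begin with an informal description of the proof. In a finite acyclic digraph, a colour can be made full by examining the vertices one at a time, each after its out-neighbours. In an infinite digraph this fails, since the decision at a vertex may depend on an infinite directed path. So we choose a set of vertices that meets all these paths and forbid the colour on it. The colour can then be made full on the rest of the digraph.

The vertices of the chosen set lose a colour and may lose no out-neighbour, so they use up a spare colour. All the other vertices keep their spare colours. If we choose disjoint sets for different colours, each vertex pays at most once in the whole induction, and one spare colour is enough.

Let us make this precise. A \emph{list assignment} with $k$ colours is a Borel map $L$ giving each vertex a subset of $[k]=\{1,\ldots,k\}$. An \emph{$L$-colouring} is a colouring $\alpha$ with $\alpha(v)\in L(v)$ for all $v$. Following~\cite{BH}, we say that $L$ is \emph{$a$-feasible} if $|L(v)|\ge d^+(v)+a+1$ for every vertex $v$. A \emph{cut} of $D$ is a Borel set $Z$ such that $D-Z$ has no infinite directed walk. (In particular, $D-Z$ has no directed cycle.) Theorem~\ref{thm:main} is a consequence of the following result.

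\begin{theorem}\label{thm:list}
Let $D$ be a Borel digraph, and let $L$ be an $a$-feasible list assignment with $k$ colours. Then $D$ has a Borel $L$-colouring in each of the following cases:
\begin{itemize}
\item there are cuts $Z_1,\ldots,Z_k$ of $D$ such that every vertex belongs to at most $a$ of them,
\item $D$ is acyclic, $G$ is locally finite and $\asi(G)\le a$.
\end{itemize}
\end{theorem}

To derive Theorem~\ref{thm:main} we use the facts below. They are proved in~\cite{CJMST}, the first two building on~\cite{CM}. A set is \emph{invariant} if it is a union of components of $G$.

\begin{theorem}[\cite{CM,CJMST}]\label{thm:asi}
Let $G$ be a locally finite Borel graph on $X$.
\begin{enumerate}[label=(\alph*)]
\item For every compatible Polish topology, there is a comeagre invariant Borel set $A$ with $\asi(G[A])\le1$.
\item If $G$ is hyperfinite, then for every Borel probability measure there is a conull invariant Borel set $A$ with $\asi(G[A])\le1$.
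\item If $G$ is a Schreier graph of a free Borel action of a finitely generated nilpotent group, then $\asi(G)\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give every vertex the list $[d+s+1]$. This assignment is $s$-feasible, so the first point follows from Theorem~\ref{thm:list}.

For the other two points, take the set $A$ given by Theorem~\ref{thm:asi}. By the first point, $G[A]$ has a Borel $(d+2)$-colouring. Every non-empty finite subdigraph of $D$ has a vertex with no in-neighbour in it, so the finite subgraphs of $G$ are $d$-degenerate. By compactness, $G-A$ has a $(d+1)$-colouring. There is no edge between $A$ and its complement, so the two colourings together form a colouring of $G$. It is measurable because $X\setminus A$ is meagre, respectively null.

The optimality of $d+2$ is shown in Lemma~\ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
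Let $P$ be the set of positive elements in a left-ordering of $\Gamma$. The set $P$ is closed under products and does not contain $1$. It contains exactly one of $g$ and $g^{-1}$ for every $g\ne1$, so $|S\cap P|=d$. Orient the edges from $x$ to $s\cdot x$ for $s\in S\cap P$. Since the action is free, a directed cycle would express $1$ as a product of elements of $P$. The orientation is therefore acyclic, and Theorem~\ref{thm:main} applies. If $\Gamma$ is nilpotent, we apply Theorem~\ref{thm:asi}(c) to the subgroup generated by $S$.
\end{proof}

We now turn to the proof of Theorem~\ref{thm:list}. Let $K$ be an independent set of vertices whose lists contain a colour $c$, and give this colour to all of them. We say that $c$ is \emph{full outside $Z$} if every vertex $v\notin Z$ satisfies one of the following:
\begin{enumerate}[label=(\roman*)]
\item $v\in K$,
\item $v$ has an out-neighbour in $K$,
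\item $c\notin L(v)$.
\end{enumerate}
For $Z=\emptyset$ this is the notion of~\cite{BH}. The first lemma says that a colour can be made full outside any cut.

\begin{lemma}\label{lem:full}
Let $Z$ be a cut of $D$ and let $c$ be a colour. There is a Borel independent set $K$ of vertices with $c$ in their lists that makes $c$ full outside $Z$.
\end{lemma}
\begin{proof}
Let $Y=\{v\notin Z : c\in L(v)\}$. The digraph $D[Y]$ has finite out-degrees and no infinite directed walk. By K\H{o}nig's lemma, the directed walks of $D[Y]$ that start at a given vertex have bounded length. We call the largest such length the \emph{depth} of the vertex.

Let $Y_t$ be the set of vertices of depth at least $t$. We have $Y_0=Y$, and $Y_{t+1}$ is the set of vertices of $Y$ with an out-neighbour in $Y_t$. So all these sets are Borel. For $t=0,1,\ldots$, let $K_t$ be the set of vertices of $Y_t\setminus Y_{t+1}$ with no out-neighbour in $K_0\cup\cdots\cup K_{t-1}$. The set $K=\bigcup_t K_t$ is Borel.

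The depth strictly decreases along every arc of $D[Y]$. Hence no vertex of $K$ has an out-neighbour in $K$, and $K$ is independent. By construction, every vertex of $Y\setminus K$ has an out-neighbour in $K$. The vertices outside $Y\cup Z$ satisfy (iii).
\end{proof}

The next lemma is the induction on the number of colours. Given cuts $Z_1,\ldots,Z_k$, we write $w(v)$ for the number of colours $c\in L(v)$ such that $v\in Z_c$.

\begin{lemma}\label{lem:induction}
Let $L$ be a list assignment with $k$ colours, and let $Z_1,\ldots,Z_k$ be cuts of $D$. If
\begin{equation}\label{eq:feas}
|L(v)|\ \ge\ d^+(v)+w(v)+1\qquad\text{for every vertex } v,
\end{equation}
then $D$ has a Borel $L$-colouring.
\end{lemma}
\begin{proof}
We use induction on $k$. If $k=0$ then all the lists are empty, so by~\eqref{eq:feas} there is no vertex.

Let $k\ge1$. By Lemma~\ref{lem:full}, there is a Borel set $K$ that makes the colour $k$ full outside $Z_k$. Let $D'=D-K$, and remove the colour $k$ from all the lists. For $c<k$, the set $Z_c\setminus K$ is a cut of $D'$. We check that~\eqref{eq:feas} still holds at every vertex $v$ of $D'$. Note that neither $d^+(v)$ nor $w(v)$ has increased.
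\begin{itemize}
\item If $k\notin L(v)$, the list of $v$ is unchanged.
\item If $k\in L(v)$ and $v\in Z_k$, then $|L(v)|$ and $w(v)$ both decrease by one.
\item If $k\in L(v)$ and $v\notin Z_k$, then $v$ has an out-neighbour in $K$ by (ii). So $|L(v)|$ decreases by one and $d^+(v)$ decreases by at least one.
\end{itemize}
By induction, $D'$ has a Borel colouring from the new lists. It does not use the colour $k$, so we can extend it by giving this colour to the independent set $K$.
\end{proof}

It remains to find many cuts with little overlap. We take them at different distances from the parts of a partition.

\begin{lemma}\label{lem:cuts}
Assume that $D$ is acyclic, that $G$ is locally finite and that $\asi(G)\le a$. For every $k\ge1$ there are cuts $Z_1,\ldots,Z_k$ such that every vertex belongs to at most $a$ of them.
\end{lemma}
\begin{proof}
Let $U_0,\ldots,U_a$ be a partition of $X$ into Borel sets whose $2k$-components are finite. For $c\in[k]$, let
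\[
Z_c=\{v : \dist(v,U_i)=c \text{ for some } i\in\{1,\ldots,a\}\},
\]
where distances are taken in $G$ and may be infinite. These sets are Borel. Each index $i\ge1$ places a given vertex in at most one of them, so every vertex belongs to at most $a$ of them.

We claim that every component $C$ of $G-Z_c$ is finite. Let $i\ge 1$. The distance to $U_i$ changes by at most one along an edge, and it is never equal to $c$ on $C$. So it is either less than $c$ on all of $C$, or greater than $c$ on all of $C$.

Suppose first that it is less than $c$ for some $i\ge1$. For each $v\in C$, pick a vertex $p(v)\in U_i$ at distance at most $c-1$ from $v$. If $u,v\in C$ are adjacent, then $\dist(p(u),p(v))\le 2c-1\le 2k$. Hence all the vertices $p(v)$ lie in a single $2k$-component of $U_i$, which is finite. Every vertex of $C$ is within distance $c-1$ of this finite set. As $G$ is locally finite, $C$ is finite.

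Otherwise, $C$ is disjoint from $U_1,\ldots,U_a$. It is then a connected subset of $U_0$, and it is finite as well. This proves the claim.

An infinite directed walk in $D-Z_c$ would stay in one finite component, and so it would contain a directed cycle. Since $D$ is acyclic, $Z_c$ is a cut.
\end{proof}

The two cases of Theorem~\ref{thm:list} now follow.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
In the first case we have $w(v)\le a$ for every vertex $v$. So $a$-feasibility implies~\eqref{eq:feas}, and Lemma~\ref{lem:induction} gives the colouring. The second case reduces to the first by Lemma~\ref{lem:cuts}.
\end{proof}

\begin{remark}
The first case of Theorem~\ref{thm:list} also applies to finite graphs. Consider the circulant graph on $\Z/N\Z$ with $d$ distances, all between $1$ and $m$, and orient its edges forwards. Any $m$ consecutive residues form a cut. So the graph is $(d+2)$-colourable whenever $N\ge(d+2)m$. For large $N$, the same number of colours is predicted by the lonely runner conjecture, but no Diophantine argument is needed here.
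\end{remark}

We end this section with the standard example showing that the spare colour is necessary. Let $F$ be the set of non-periodic points of $\{0,1\}^{\Z}$, with the product topology and the uniform product measure $\mu$. The shift $T$ defines a free continuous action of $\Z$ on $F$.

\begin{lemma}\label{lem:lower}
Let $D$ be the digraph on $F$ with arcs from $x$ to $Tx,\ldots,T^dx$. It is acyclic and has out-degree $d$. Its underlying graph $G$ is locally finite and hyperfinite, and $\asi(G)\le1$. Moreover, $\chi_{BM}(G)\ge d+2$ and $\chi_\mu(G)\ge d+2$.
\end{lemma}
\begin{proof}
The graph $G$ is a Schreier graph of a free action of $\Z$, so it is hyperfinite, and $\asi(G)\le 1$ by Theorem~\ref{thm:asi}(c). Let $\alpha$ be a $(d+1)$-colouring of $G$. The vertices $Tx,\ldots,T^dx$ form a clique, and they are all adjacent to both $x$ and $T^{d+1}x$. Hence $\alpha(x)=\alpha(T^{d+1}x)$, and every colour class is invariant under $T^{d+1}$.

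The map $T^{d+1}$ is topologically transitive and ergodic. So if $\alpha$ is Baire measurable or $\mu$-measurable, then some colour class is comeagre, respectively conull. This class meets its image under $T$, which is impossible for an independent set.
\end{proof}

\section{Actions of $\Z^n$}\label{sec:cont}

In this section we prove Theorem~\ref{thm:cont}. Lemma~\ref{lem:cuts} is not enough for this purpose: we need clopen cuts, and partitions into two sets with bounded $r$-components do not exist when $n\ge2$ and $r$ is large. However, a cut only has to stop \emph{directed} walks. We orient all the edges upwards, and we build the cuts from wide horizontal plates placed at different heights.

We write the action on $X$ as $x\mapsto x+g$, and $\|g\|$ for the maximum norm. If $y=x+g$, we write $y-x$ for $g$, which is well defined because the action is free. Let $S$ be the symmetric set of size $2d$ that defines the graph. Choose a homomorphism $h:\Z^n\to\Z$ that vanishes on no element of $S$, for instance $h(g)=\sum_i q^{i-1}g_i$ with $q$ large. The set $S^+=\{s\in S: h(s)>0\}$ has size $d$. Let $D$ be the digraph with arcs from $x$ to $x+s$ for $s\in S^+$. Fix an integer $m\ge1$ such that
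\[
\|s\|\le m \text{ and } 1\le h(s)\le m \text{ for all } s\in S^+,
\qquad
|h(g)|\le m\|g\| \text{ for all } g\in\Z^n .
\]

\begin{lemma}\label{lem:plates}
For every $k\ge1$, there are an integer $\ell$ and pairwise disjoint clopen sets $Z_1,\ldots,Z_k$ such that every directed walk with $\ell$ arcs meets all of them.
\end{lemma}
\begin{proof}
We define, in this order,
\[
\lambda=5m^3,\qquad C=(4\lambda+1)^n,\qquad R=(2C+1)km,\qquad \ell=3m^2R .
\]
Say that a set is \emph{$r$-separated} if it does not contain two points $x$ and $x+g$ with $0<\|g\|\le r$. The action is free and continuous, so every point has a $2\lambda R$-separated clopen neighbourhood. Since $X$ is second countable, it can be partitioned into $2\lambda R$-separated clopen sets $U_1,U_2,\ldots$

We first choose markers in the usual way~\cite{GJ}. For $i=1,2,\ldots$, add to a set $M$ all the points $x\in U_i$ such that no point $x+g$ with $\|g\|\le R$ was added at an earlier step. Each $M\cap U_i$ is clopen, so $M$ is clopen. The set $M$ is $R$-separated, and for every $x\in X$ there is some $g$ with $\|g\|\le R$ and $x+g\in M$.

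For $y\in M$ and $t\in\{0,\ldots,2C\}$, define the \emph{block}
\[
B(y,t)=\{y+g : \|g\|\le\lambda R \text{ and } tkm\le h(g)<(t+1)km\}.
\]

\begin{claim}\label{clm:blocks}
There is a continuous map $t:M\to\{0,\ldots,2C\}$ such that the blocks $B(y,t(y))$ are pairwise disjoint.
\end{claim}
\begin{proof}
Blocks of two markers $y$ and $y'$ can only meet if $y'=y+g$ with $\|g\|\le2\lambda R$. The cube formed by these vectors $g$ can be covered by $C$ cubes of diameter less than $R$. Since $M$ is $R$-separated, there are at most $C$ such markers $y'$ for a given $y$.

On a fixed block of $y'$, the values of $h(z-y)$ lie in an interval of $km$ consecutive integers. So this block meets at most two of the $2C+1$ blocks of $y$.

We now treat the sets $M\cap U_i$ for $i=1,2,\ldots$ in turn. For $y\in M\cap U_i$, let $t(y)$ be the least $t$ such that $B(y,t)$ avoids all the blocks chosen at earlier steps. At most $2C$ values are excluded, so $t(y)$ exists. Blocks chosen at the same step are disjoint because $U_i$ is $2\lambda R$-separated. On $M\cap U_i$, the value $t(y)$ is determined by finitely many clopen conditions, so the map $t$ is continuous.
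\end{proof}

We slice each chosen block into $k$ plates of height $m$. For $c\in[k]$, let
\[
Z_c=\{y+g : y\in M,\ \|g\|\le\lambda R \text{ and } (c-1)m\le h(g)-t(y)km<cm\}.
\]
Each $Z_c$ is a finite union of translates of clopen sets, so it is clopen. By Claim~\ref{clm:blocks}, the sets $Z_c$ are pairwise disjoint.

Let $x_0,\ldots,x_\ell$ be a directed walk and let $c\in[k]$. We look for a marker above $x_0$. Fix $s_0\in S^+$, and choose $g$ with $\|g\|\le R$ such that $y=x_0+mRs_0+g$ belongs to $M$. We have
\[
0\le h(y-x_0)\le m^2R+mR
\qquad\text{and}\qquad
\|y-x_0\|\le m^2R+R .
\]
Let $H=h(y-x_0)+t(y)km+(c-1)m$. This is the height, measured from $x_0$, at which the $c$-th plate of $y$ begins. Since $t(y)km+(c-1)m<R$, we have $0\le H\le 3m^2R=\ell$.

Each arc of the walk increases the height by at least $1$ and at most $m$. Hence there is an index $i\le H$ with $H\le h(x_i-x_0)<H+m$. For this index,
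\[
\|x_i-y\|\ \le\ mi+\|y-x_0\|\ \le\ 3m^3R+m^2R+R\ \le\ \lambda R .
\]
So $x_i$ belongs to $Z_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $k=d+2$, give every vertex the list $[k]$, and take the sets $Z_1,\ldots,Z_k$ of Lemma~\ref{lem:plates}. They are pairwise disjoint cuts, so~\eqref{eq:feas} holds and Lemma~\ref{lem:induction} gives a $(d+2)$-colouring. We only have to check that its colour classes are clopen.

Consider a step of the induction, for a colour $c$, and assume that the classes removed so far are clopen. The set $Y$ in the proof of Lemma~\ref{lem:full} is the complement of the union of these classes and $Z_c$, so it is clopen. By Lemma~\ref{lem:plates}, all the depths in $D[Y]$ are less than $\ell$. The set of points with an out-neighbour in a set $W$ is $\bigcup_{s\in S^+}(W-s)$, which is clopen whenever $W$ is. Hence all the sets $Y_t$ and $K_t$ are clopen. The class of the colour $c$ is the finite union $K_0\cup\cdots\cup K_{\ell-1}$, and so it is clopen too.
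\end{proof}

\end{document}
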